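\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the Diaconis--Freedman conjecture\\ on partially exchangeable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Halberstam and Hutchcroft, conjectured by Diaconis and Freedman, that the initial state and transition numbers of a transient partially exchangeable process generate its partially exchangeable $\sigma$-algebra up to null sets. Once the transition numbers are fixed, switching two blocks of the path shows that the first excursion of the process defines a harmonic function vanishing at infinity. This identifies the law of the first step, and hence of every step, in terms of hitting probabilities. The proof uses no spanning trees, no enumeration of Eulerian paths, and no approximation by finite graphs.
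\end{abstract}

\section{Introduction}

Let $S$ be a countable set. By de Finetti's theorem \cite{dF}, the random sequences in $S$ whose law is unchanged by finite permutations of time are the mixtures of i.i.d.\ sequences, and by the Hewitt--Savage zero-one law \cite{HS} the i.i.d.\ laws are the extreme ones. Diaconis and Freedman \cite{DF} studied the corresponding symmetry of Markov chains.

To describe it, we call a finite sequence $w=(w_0,\ldots,w_n)$ in $S$ a \textbf{word} of length $|w|=n$, and write $[w]\subseteq S^\bbN$ for the set of sequences beginning with $w$. We write $w\simeq w'$ if $w$ and $w'$ have the same first letter and make the same number of transitions from $x$ to $y$ for all $x,y\in S$. Counting arrivals and departures at each state shows that they then have the same last letter. If $\xi$ is a word or infinite sequence that starts at the last letter of $w$, then $w\xi$ denotes their concatenation, with the shared letter written once. A process $X=(X_t)_{t\geq0}$, or its law, is \textbf{partially exchangeable} if
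\[
p(w):=\bbP(X\in[w]) \qquad\text{satisfies}\qquad p(w)=p(w')\quad\text{whenever } w\simeq w'.
\]
The \textbf{partially exchangeable $\sigma$-algebra} $\cP$ consists of the Borel sets $A\subseteq S^\bbN$ such that $w\xi\in A$ if and only if $w'\xi\in A$ whenever $w\simeq w'$. Both $X_0$ and the \textbf{transition numbers}
\[
M(x,y)=\#\{t\geq1:(X_{t-1},X_t)=(x,y)\},\qquad x,y\in S,
\]
are $\cP$-measurable. We call $X$ \textbf{transient} if it almost surely visits each state only finitely often.

Diaconis and Freedman proved that a partially exchangeable process that returns to its initial state infinitely often is a mixture of Markov chains. For the transient case they proposed the following.

\begin{conjecture}[Diaconis--Freedman 1980]
For a transient partially exchangeable process with a fixed initial state, every event in $\cP$ agrees almost surely with an event in $\sigma(M)$.
\end{conjecture}

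James and Peres \cite{JP} proved this for Markov chains with infinitely many cutpoints. That condition holds for most transient chains \cite{HHcut}, but James, Lyons, and Peres \cite{JLP} showed that it can fail. Their paper also proves the conjecture for nearest-neighbour walks on trees, a result from James's thesis. The full conjecture was proved in 2024 by Halberstam and Hutchcroft \cite[Theorem 1.2]{HH}.

\begin{theorem}[Halberstam--Hutchcroft]
\label{thm:main}
For every transient partially exchangeable process $X$ in a countable set, the $\sigma$-algebras $\cP$ and $\sigma(X_0,M)$ agree up to null sets.
\end{theorem}

Their proof, the only one we know of, regards $X$ as an Eulerian path in the digraph with $M(x,y)$ edges from $x$ to $y$, and passes to its forest of last exits by the BEST theorem \cite{AEB,TS}. It shows that the digraph is transient, constructs its wired uniform spanning arboretum using Wilson's algorithm \cite{Wilson}, and proves that no other Gibbs measure on arboreta has one-ended components.

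In this paper we prove Theorem~\ref{thm:main} directly from the definition of partial exchangeability. It is enough to find the law of the \emph{first step} given $X_0$ and $M$, and we do this using one identity for the first excursion (Lemma~\ref{lem:switch}). The only outside facts we use are the existence of regular conditional distributions and the optional stopping theorem. The proof also gives an explicit rule for sampling $X$ given $X_0$ and $M$ (Theorem~\ref{thm:explicit}).

We take two ideas from \cite{HH}: the reduction to a uniqueness statement, and the use of the random walk with weights $M$. Switching blocks of a path is a classical device in this subject, going back at least to \cite{DF}, and a related reordering of excursions is used in \cite[Theorem 2.1]{JLP}. For finite sequences, conditional probabilities given the transition numbers can be computed from the BEST theorem or from Whittle's formula \cite{Whittle}; see also Zaman \cite{Zaman}. What we believe to be new is the use of a block switch to produce a harmonic function directly on the infinite state space.

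\subsection{Uniqueness of processes with given transition numbers}

As in \cite{HH}, we deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}
\label{thm:unique}
Two transient partially exchangeable processes with the same non-random initial state and the same non-random transition numbers have the same law.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:unique}]
Let $\mu$ be the law of $X$, and let $w\simeq w'$ have last letter $z$. On Borel sets $B\subseteq[z]$, the measures $B\mapsto\mu(wB)$ and $B\mapsto\mu(w'B)$ are equal, since they agree on cylinders by partial exchangeability. If $A\in\cP$, then $A\cap[w]=wB$ and $A\cap[w']=w'B$ for the same $B$, so that
\begin{equation}
\label{eq:conditioning}
\mu(A\cap[w])=\mu(A\cap[w']).
\end{equation}
Hence $\mu([w]\mid\mathcal G)=\mu([w']\mid\mathcal G)$ almost surely for every $\sigma$-algebra $\mathcal G\subseteq\cP$.

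Let $\mu_1^\omega$ and $\mu_2^\omega$ be regular conditional distributions of $\mu$ given $\sigma(X_0,M)$ and given $\cP$. There are only countably many words, so both are partially exchangeable for almost every $\omega$. Since $(X_0,M)$ is a countable family of discrete variables, measurable for both $\sigma$-algebras, both are also almost surely carried by transient sequences with initial state $X_0(\omega)$ and transition numbers $M(\omega)$. Theorem~\ref{thm:unique} gives $\mu_1^\omega=\mu_2^\omega$ almost surely. For $A\in\cP$ we therefore have $\one_A(\omega)=\mu_2^\omega(A)=\mu_1^\omega(A)$ almost surely, and the right side is $\sigma(X_0,M)$-measurable.
\end{proof}

\subsection{Extreme points and Gibbs measures}

Two other forms of the theorem given in \cite{HH} follow at once. Neither is used later.

\begin{corollary}
A transient partially exchangeable law is extreme among partially exchangeable laws if and only if $X_0$ and $M$ are almost surely constant.
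\end{corollary}

\begin{proof}
If they are constant, the terms of any convex decomposition are transient and have the same constants, so they coincide by Theorem~\ref{thm:unique}. If not, conditioning on a non-trivial event in $\sigma(X_0,M)$ and on its complement gives a non-trivial decomposition, by \eqref{eq:conditioning}.
\end{proof}

Let $G$ be a locally finite digraph, with loops and multiple edges allowed, and let $o$ be a vertex. Consider a random infinite path from $o$ that crosses each edge of $G$ exactly once. Its law is a \textbf{proper Gibbs measure} if, for every $n$ and given the steps after time $n$, the first $n$ steps are uniform among the paths from $o$ that cross each of the other $n$ edges once.

\begin{corollary}
For each $G$ and $o$, any two proper Gibbs measures are equal.
\end{corollary}

\begin{proof}
Record the path as an alternating sequence of vertices and edges. This process is transient, and its transition numbers are determined by $G$: there is one transition into each edge from its tail, and one from each edge to its head. Suppose that $w\simeq w'$ and $p(w)>0$. After appending the head of the last letter if that letter is an edge, $w$ and $w'$ are paths from $o$ using the same edges. The Gibbs property gives $p(w)=p(w')$, so Theorem~\ref{thm:unique} applies.
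\end{proof}

\section{Background}
\label{sec:background}

From now on, $X$ is a transient partially exchangeable process with non-random initial state $o$ and non-random transition numbers $M$.

\medskip

\noindent\textbf{The random walk with weights $M$.}
Let $d(x)=\sum_y M(x,y)<\infty$ be the number of visits of $X$ to $x$, and let $V=\{x:d(x)>0\}$. Every visit other than the one at time $0$ ends a transition, so the number of transitions into $y$ is
\[
c(y):=\sum_x M(x,y)=d(y)-\one\{y=o\}.
\]
Let $Y$ be the Markov chain on $V$ with transition probabilities $M(x,y)/d(x)$, write $\mathbf P_y$ for its law started at $y$, and put
\[
h(y)=\mathbf P_y(Y_t=o\text{ for some }t\geq0).
\]
Note that $h$ depends only on $o$ and $M$.

\medskip

\noindent\textbf{Harmonic functions.}
A function $u:V\to\mathbb R$ is \textbf{harmonic} at $y$ if $d(y)u(y)=\sum_z M(y,z)u(z)$. It \textbf{vanishes at infinity} if $u(y_k)\to0$ for every sequence of distinct states $y_k\in V$, in which case it is bounded. We need the following standard form of the maximum principle.

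\begin{lemma}
\label{lem:max}
If $u$ is harmonic on $V\setminus\{o\}$ and vanishes at infinity, then $u=u(o)h$.
\end{lemma}

\begin{proof}
Let $K\subseteq V$ be finite with $o\in K$, and let $\tau$ be the first time $t\geq 0$ at which $Y_t=o$ or $Y_t\notin K$. From each state of $K$, the chain $Y$ has positive probability to leave $K$, by following a segment of a trajectory of $X$. As $K$ is finite, $\tau<\infty$ almost surely. Optional stopping gives $u(y)=\mathbf E_y\,u(Y_\tau)$, so that
\[
\bigl|u(y)-u(o)\,\mathbf P_y(Y_\tau=o)\bigr|\leq\sup_{z\in V\setminus K}|u(z)|.
\]
As $K\uparrow V$, the right side tends to $0$ and $\mathbf P_y(Y_\tau=o)$ tends to $h(y)$.
\end{proof}

\section{Proof}

We prove the switching identity in Section~\ref{subsec:switch}, use it to find the law of $X_1$ in Section~\ref{subsec:first}, and deduce Theorem~\ref{thm:unique} in Section~\ref{subsec:main}. If $d(o)=1$, then $X_1$ is the unique state $y$ with $M(o,y)=1$. In the first two subsections we therefore assume that $d(o)\geq2$. The return time $T=\min\{t\geq1:X_t=o\}$ is then almost surely finite, and we let
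\[
N(x,y)=\#\{1\leq t\leq T:(X_{t-1},X_t)=(x,y)\}\leq M(x,y)
\]
be the transition numbers of the \textbf{first excursion} $(X_0,\ldots,X_T)$.

\subsection{Switching two blocks}
\label{subsec:switch}

The next lemma says that the expected proportion of the transitions from $x$ to $y$ that fall in the first excursion does not depend on $x$.

\begin{lemma}
\label{lem:switch}
For all $x,x',y\in V$ we have $M(x',y)\,\bbE N(x,y)=M(x,y)\,\bbE N(x',y)$.
\end{lemma}

\begin{proof}
Fix $y$. Let $\Gamma_x$ be the set of words that start at $o$, end with the transition $(x,y)$, and do not visit $o$ strictly between their endpoints. Let $\Lambda$ be the set of all words from $y$ to $o$, including the word of length zero if $y=o$.

The product $N(x,y)\bigl(M(x',y)-N(x',y)\bigr)$ counts the pairs of times $1\leq s\leq T<t$ such that
\[
(X_{s-1},X_s)=(x,y)\qquad\text{and}\qquad(X_{t-1},X_t)=(x',y).
\]
Given such a pair, let $r$ be the time of the last visit to $o$ strictly before $t$, so that $s\leq T\leq r<t$. Cutting at times $s$ and $r$ writes $(X_0,\ldots,X_t)$ as $\alpha\beta\gamma$ with $(\alpha,\beta,\gamma)\in\Gamma_x\times\Lambda\times\Gamma_{x'}$. Conversely, each such triple with $X\in[\alpha\beta\gamma]$ comes from exactly one pair, namely $s=|\alpha|$ and $t=|\alpha\beta\gamma|$. Taking expectations,
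\begin{equation}
\label{eq:switch}
\bbE\Bigl[N(x,y)\bigl(M(x',y)-N(x',y)\bigr)\Bigr]
=\sum_{\alpha\in\Gamma_x}\ \sum_{\beta\in\Lambda}\ \sum_{\gamma\in\Gamma_{x'}}p(\alpha\beta\gamma).
\end{equation}
Both $\alpha$ and $\gamma$ run from $o$ to $y$, so we may switch them:
\[
\bigl(o\xrightarrow{\ \alpha\ }y\xrightarrow{\ \beta\ }o\xrightarrow{\ \gamma\ }y\bigr)
\ \simeq\
\bigl(o\xrightarrow{\ \gamma\ }y\xrightarrow{\ \beta\ }o\xrightarrow{\ \alpha\ }y\bigr).
\]
Thus $p(\alpha\beta\gamma)=p(\gamma\beta\alpha)$, and \eqref{eq:switch} is symmetric in $x$ and $x'$. Adding the finite symmetric quantity $\bbE[N(x,y)N(x',y)]$ shows that $M(x',y)\,\bbE N(x,y)$ is symmetric too.
\end{proof}

\subsection{The law of the first step}
\label{subsec:first}

\begin{proposition}
\label{prop:first}
If $d(o)\geq2$, then for every $y\in V$,
\[
\bbP(X_1=y)=\frac{M(o,y)\,h(y)}{d(o)-1}.
\]
\end{proposition}

\begin{proof}
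Let $L(y)=\sum_x N(x,y)$ be the number of visits to $y$ at times $1,\ldots,T$. Since $c(y)\geq1$ on $V$, we may define $u(y)=\bbE L(y)/c(y)$. Summing the identity of Lemma~\ref{lem:switch} over $x'$ gives
\begin{equation}
\label{eq:flow}
\bbE N(x,y)=M(x,y)\,u(y)\qquad\text{for all }x,y\in V.
\end{equation}
The function $u$ has three properties.
\begin{enumerate}
\item \emph{Its value at $o$ is $1/(d(o)-1)$}, because $L(o)=1$.
\item \emph{It is harmonic at every $y\neq o$.} The first excursion leaves $y$ as often as it enters, so $L(y)=\sum_z N(y,z)$. Taking expectations, and using \eqref{eq:flow} and $c(y)=d(y)$, gives $d(y)u(y)=\sum_z M(y,z)u(z)$.
\item \emph{It vanishes at infinity.} Let $y_k$ be distinct states. The variables $L(y_k)/c(y_k)$ lie in $[0,1]$, and are zero for all large $k$ because the first excursion is finite. So $u(y_k)\to0$ by bounded convergence.
\end{enumerate}
By Lemma~\ref{lem:max}, $u=h/(d(o)-1)$. The first excursion departs from $o$ only at its first step, so $N(o,y)=\one\{X_1=y\}$, and the claim is \eqref{eq:flow} with $x=o$.
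\end{proof}

\subsection{Proof of the main theorem}
\label{subsec:main}

We finish by proving an explicit form of Theorem~\ref{thm:unique}. Given a word $w$ with $p(w)>0$ and last letter $z$, let $M_w$ be $M$ minus the transition numbers of $w$. Define $d_w$ and $h_w$ as in Section~\ref{sec:background}, with $(z,M_w)$ in place of $(o,M)$. Thus $h_w(y)$ is the probability that the random walk weighted by the unused transitions, started at $y$, ever hits $z$.

\begin{theorem}
\label{thm:explicit}
Let $w$ be a word of length $n$ with $p(w)>0$ and last letter $z$. Given $X\in[w]$, the state $X_{n+1}$ almost surely satisfies $M_w(z,X_{n+1})>0$, and for each $y$ with $M_w(z,y)>0$,
\[
\bbP\bigl(X_{n+1}=y\bigm| X\in[w]\bigr)=
\begin{cases}
1 & \text{if } d_w(z)=1,\\[4pt]
\dfrac{M_w(z,y)\,h_w(y)}{d_w(z)-1} & \text{if } d_w(z)\geq2.
\end{cases}
\]
\end{theorem}

\begin{proof}
Given $X\in[w]$, the process $(X_{n+t})_{t\geq0}$ is transient, starts at $z$, and has transition numbers $M_w$. It is partially exchangeable, since $v\simeq v'$ implies $wv\simeq wv'$ for words starting at $z$. If $d_w(z)=1$ its first step is forced. Otherwise, apply Proposition~\ref{prop:first} to this process.
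\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The conditional probabilities in Theorem~\ref{thm:explicit} depend only on $w$ and $M$. By induction on $|w|$, every $p(w)$ is determined by $o$ and $M$, and hence so is the law of $X$.
\end{proof}

\begin{remark}
In \cite{HH}, the boundary condition at infinity is fixed by the one-endedness of the last-exit forest. Here that role is played by the finiteness of the first excursion. The sampling rule of Theorem~\ref{thm:explicit} differs from the one in \cite{HH}, and we do not reprove the identification made there of the last-exit forest with the wired uniform spanning arboretum, which Theorem~\ref{thm:main} does not require.
\end{remark}

\end{document}
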